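\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A sharp threshold for bounded excess]
{Equiangular lines with a fixed angle: a sharp threshold for bounded excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N_\alpha(d)$ be the largest number of equiangular lines in $\R^d$ with common cosine $\alpha$, and put $\lambda=(1-\alpha)/(2\alpha)$. The excess $N_\alpha(d)-d$ is known to be at most two unless $\lambda$ is a totally real algebraic integer and the largest of its conjugates. For these remaining angles we locate the boundary between bounded and unbounded excess. If $\mu$ is the largest absolute value of a conjugate of $\lambda$, the boundary is the curve $27\mu^2=4(\lambda+1)^3$. The excess is bounded whenever $27\mu^2>4(\lambda+1)^3$. It tends to infinity whenever $27\mu^2\le4(\lambda+1)^3-61/\lambda$ and $\lambda$ exceeds an absolute constant, whatever the degree of $\lambda$. The upper bound compares two Green functions along self-avoiding paths. The lower bound converts Gaussian waves on a regular tree into exact eigenvectors of finite regular graphs, with control of all other eigenvalues.
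\end{abstract}
\maketitle

\section{Introduction}
For $0<\alpha<1$, let $N_\alpha(d)$ denote the largest number of lines through the origin of $\R^d$ any two of which meet at the angle $\arccos\alpha$. One always has $N_\alpha(d)\ge d$, and we call $N_\alpha(d)-d$ the \emph{excess}. Put $\lambda=(1-\alpha)/(2\alpha)$. Jiang and Polyanskii \cite[Proposition~23]{JP} showed that the excess is at most two unless $\lambda$ is a totally real algebraic integer that is the largest of its conjugates. We call such a number $\lambda$ \emph{admissible}. Its negative conjugates can be far larger than $\lambda$ in absolute value, and they turn out to govern the excess.

\begin{theorem}[Main results]\label{thm:main}
There is an absolute constant $\lambda_0$ with the following property. Suppose that $\lambda=(1-\alpha)/(2\alpha)$ is admissible, and let $\mu$ be the largest absolute value of a conjugate of $\lambda$.
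\begin{enumerate}
\item[(a)] If $27\mu^2>4(\lambda+1)^3$, then $N_\alpha(d)=d+O_\alpha(1)$.
\item[(b)] If $27\mu^2\le4(\lambda+1)^3-61/\lambda$ and $\lambda\ge\lambda_0$, then $N_\alpha(d)-d\to\infty$ as $d\to\infty$.
\item[(c)] If $\mu>\lambda$, then $N_\alpha(d)=d+O_\alpha(d^{1-\delta})$ for some $\delta=\delta(\alpha)>0$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are proved in Section~\ref{sec:above}, and part (b) in Sections~\ref{sec:below} and~\ref{sec:graphs}. For $\lambda\ge\lambda_0$, the values of $\mu$ covered by neither (a) nor (b) form an interval of length $O(\lambda^{-5/2})$. Outside this interval, neither the degree of $\lambda$ nor the position of its other conjugates affects whether the excess is bounded.

The function $N_\alpha(d)$ was introduced by Lemmens and Seidel \cite{LS}. Djaljapayan, Liao and Yu \cite{DLY} recently determined its maximum over $\alpha$ in dimensions $18$, $19$ and $20$; see also \cite{GPZ} for dimension $19$. For large odd $1/\alpha$ they also found intervals of dimensions of order $1/\alpha$ on which the excess is exactly $7$ or exactly $23$. We study the excess when the angle is fixed and the dimension grows. Following work of Bukh \cite{Bukh}, of Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}, and of Jiang and Polyanskii \cite{JP}, the main term in this range was found by Jiang, Tidor, Yao, Zhang and Zhao \cite[Theorem~1.2]{JTYZZ}. Let $k(\lambda)$ be the least order of a graph with spectral radius $\lambda$. If $k(\lambda)$ is finite, the excess is $\lfloor(d-1)/(k(\lambda)-1)\rfloor-1$ for large $d$. If no such graph exists, the excess is $o(d)$. This second case includes every admissible $\lambda$ with $\mu>\lambda$, because the spectrum of a graph is closed under conjugation.

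It was conjectured that the excess is bounded whenever $k(\lambda)=\infty$; see \cite{JP} and \cite[Conjecture~6.1]{JTYZZ}. For admissible $\lambda$ this was proved in the range $\lambda\le\sqrt{2+\sqrt5}$ \cite{JP}. Schildkraut \cite{Sch} disproved the conjecture by obtaining excess $\Omega(\log\log d)$ for certain families, such as $\lambda=2\sqrt{u^2+1}-1$ with $u$ a large integer. Theorem~\ref{thm:main} explains both behaviors. The conjecture holds above the curve $27\mu^2=4(\lambda+1)^3$, for example at $\lambda=\sqrt{11}-1$. It fails for all $\lambda$ in part (b) with $\mu>\lambda$. The two graph theorems behind these statements, Theorems~\ref{thm:bounded} and~\ref{thm:construct}, give the corresponding answer to the question of when a fixed second eigenvalue can have unbounded multiplicity \cite[Question~6.4]{JTYZZ}.

The curve has a simple origin. On the $(q+1)$-regular tree, a stationary random eigenfunction with eigenvalue $-(z+q/z)$, where $z>\sqrt q$, has correlations of order $(z/q)^t$ at distance $t$. If it is Gaussian, its square has correlations of order $(z/q)^{2t}$. This is the decay belonging to the positive eigenvalue $\theta+q/\theta$ with $\theta=z^2/q$. Requiring $\theta+q/\theta\le\lambda$ and maximizing $z+q/z$ over real $q$ gives $2((\lambda+1)/3)^{3/2}$. For part (a) we show that irregular degrees and short cycles cannot improve on this value. For part (b) we realize the tree picture in finite graphs, with $\lambda$ as an exact eigenvalue. The term $61/\lambda$ comes from rounding $q$ to an integer.

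We do not determine the rate of growth in part (b), and we do not settle the angles with $\lambda<\lambda_0$ below the curve. Our results give no new information on the maximum of $N_\alpha(d)$ over all angles.

\subsection{Lines and second eigenvalues}
Graphs are finite and simple unless stated otherwise. We write $A$ for the adjacency matrix and $J$ for the all-ones matrix. The second eigenvalue of a graph is the second largest eigenvalue of $A$, counted with multiplicity.

\begin{lemma}\label{lem:reduction}
Let $\lambda=(1-\alpha)/(2\alpha)$.
\begin{enumerate}
\item[(i)] There is $\Delta=\Delta(\alpha)$ such that any $n$ equiangular lines of cosine $\alpha$ in $\R^d$ yield a graph on $n$ vertices with maximum degree at most $\Delta$ and second eigenvalue at most $\lambda$, in which $\lambda$ has multiplicity at least $n-d-1$.
\item[(ii)] Fix positive integers $b,m,D$ with $D>\lambda$. Suppose that every large multiple of $b$ is the order of a $D$-regular graph whose second eigenvalue is $\lambda$, with multiplicity at least $m$. Then $N_\alpha(d)\ge d+m$ for all large $d$.
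\end{enumerate}
\end{lemma}
\begin{proof}
Choose a unit vector on each line, and join two vectors when their inner product is negative. The Gram matrix is $2\alpha(\lambda I-A+J/2)$. By \cite[Theorem~2.1]{JTYZZ}, which rests on \cite{BDKS}, the signs of the vectors can be chosen so that the maximum degree is bounded in terms of $\alpha$. The Gram matrix is positive semidefinite of rank at most $d$, and $J$ has rank one. This proves (i).

For (ii), write $d+m=n+k$ with $b\mid n$ and $0\le k<b$. Add $k$ isolated vertices to the given graph of order $n$. The vectors with sum zero on each of the two parts form an invariant subspace of $\lambda I-A+J/2$. There the matrix is positive semidefinite with nullity at least $m$. A vector that is constant on each part, with sums $x$ and $y$, gives the quadratic form the value
\[
-(D-\lambda)x^2/n+\lambda y^2/k+(x+y)^2/2,
\]
where $y$ is omitted if $k=0$. This is nonnegative for large $n$. We obtain a Gram matrix of order $d+m$ and rank at most $d$.
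\end{proof}

\begingroup
\small
\tableofcontents
\endgroup

\section{Above the threshold}\label{sec:above}
\subsection{Statement and reduction}
The upper bound holds for real parameters and uses no arithmetic.

\begin{theorem}\label{thm:bounded}
Let $\lambda,\mu>0$ satisfy $27\mu^2>4(\lambda+1)^3$. In a graph with maximum degree at most $\Delta$ and second eigenvalue at most $\lambda$, the multiplicity of $-\mu$ is bounded in terms of $\Delta$, $\lambda$ and $\mu$.
\end{theorem}

Fix $\ell>\lambda$ so close to $\lambda$ that
\[
c:=\frac{4(\ell+1)^3}{27\mu^2}<1.
\]
Since $4(\ell+1)^3-27\ell^2=(\ell-2)^2(4\ell+1)\ge0$, we have $\mu>\ell$. The number $c$ is the maximum of $(\ell+1)r^2-\mu r^3$ over $r\ge0$. Hence
\begin{equation}\label{eq:cubic}
r^2(\ell-\mu r)\le c-r^2\le c(1-r^2)\qquad(r\ge0).
\end{equation}

Let $L$ be a radius, to be chosen later. Call a vertex \emph{good} if the subgraph induced on the ball of radius $L$ about it has spectral radius at most $\lambda$. Two vertices that are not good are at distance at most $2L+1$. Otherwise their balls would be disjoint and nonadjacent, and interlacing would give two eigenvalues greater than $\lambda$. Thus the number of vertices that are not good is bounded in terms of $\Delta$ and $L$.

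\subsection{A contraction along self-avoiding paths}
Fix a good vertex $x$, and let $B$ be its ball. For a self-avoiding path $\gamma=(x_0,\ldots,x_k)$ in $B$ with $x_0=x$, and for $z\in\{\ell,\mu\}$, put
\[
g_z(\gamma)=\bigl(zI-A_{B\setminus\{x_0,\ldots,x_{k-1}\}}\bigr)^{-1}(x_k,x_k).
\]
Organizing resolvents by self-avoiding paths is in the spirit of Godsil's path tree \cite{Godsil}. Expanding the resolvent as a sum over walks gives
\begin{equation}\label{eq:gbounds}
\frac1\ell\le g_\ell\le\frac1{\ell-\lambda},\qquad 0<g_\mu\le\frac\ell\mu\,g_\ell .
\end{equation}
Define a weight and a potential on paths by
\[
w=g_\mu^2/g_\ell,\qquad p=\sqrt{g_\ell^2-g_\mu^2}.
\]

\begin{lemma}\label{lem:contraction}
For every such path $\gamma$ we have $w(\gamma)\sum_{\gamma'}p(\gamma')\le c\,p(\gamma)$, where $\gamma'$ runs over the self-avoiding extensions of $\gamma$ by one vertex of $B$.
\end{lemma}
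\begin{proof}
The Schur complement formula gives $1/g_z(\gamma)=z-\sigma_z$, where
\[
\sigma_z=\sum_{y,y'}\bigl(zI-A_{B\setminus\gamma}\bigr)^{-1}(y,y')
\]
and $y,y'$ run over the neighbors of $x_k$ in $B\setminus\gamma$. Each summand is nonnegative and is no larger at $\mu$ than at $\ell$. The diagonal summands are the numbers $g_z(\gamma')$. The function $\sqrt{s^2-t^2}$ is superadditive on the cone $s\ge t\ge0$, so
\[
\sum_{\gamma'}p(\gamma')\le\sqrt{\sigma_\ell^2-\sigma_\mu^2}.
\]
Put $r=g_\mu(\gamma)/g_\ell(\gamma)<1$. Then $\sigma_\ell-r\sigma_\mu=\ell-\mu r$, and
\[
(\sigma_\ell-r\sigma_\mu)^2-(1-r^2)(\sigma_\ell^2-\sigma_\mu^2)=(r\sigma_\ell-\sigma_\mu)^2\ge0.
\]
As $w(\gamma)=r^2g_\ell(\gamma)$, inequality \eqref{eq:cubic} yields
\[
w(\gamma)\sum_{\gamma'}p(\gamma')\le g_\ell(\gamma)\frac{r^2(\ell-\mu r)}{\sqrt{1-r^2}}
\le c\,g_\ell(\gamma)\sqrt{1-r^2}=c\,p(\gamma).\qedhere
\]
\end{proof}

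\begin{lemma}\label{lem:local}
There are a constant $C=C(\Delta,\lambda,\ell,\mu)$ and, for each $L$, an odd integer $T=T(\Delta,\lambda,\ell,L)$ such that the polynomial $P(z)=\sum_{k=0}^T(z/\ell)^k$ has the following property. If $Af=-\mu f$ and $x$ is good, then
\[
f(x)^2\le Cc^L\sum_yP(A)(x,y)f(y)^2 .
\]
\end{lemma}
\begin{proof}
For $y\notin B$, let $H_z(x,y)$ be the sum of $(zI-A_B)^{-1}(x,y')$ over the neighbors $y'\in B$ of $y$. We have $\mu|f|\le A|f|$, and $(\mu I-A_B)^{-1}$ has nonnegative entries. Therefore
\[
|f(x)|\le\sum_{y\notin B}H_\mu(x,y)|f(y)|.
\]
Cut a walk in $B$ at its last visit to $x_0$, then at its last visit to the following vertex, and so on. This shows that
\[
H_z(x,y)=\sum_\gamma\prod_{i=0}^kg_z(\gamma_i),
\]
where $\gamma=(x_0,\ldots,x_k)$ runs over the self-avoiding paths in $B$ from $x$ to a neighbor of $y$, and $\gamma_i=(x_0,\ldots,x_i)$. Each of these paths has $k\ge L$, and it occurs for at most $\Delta$ vertices $y$. Since $g_\mu^2=wg_\ell$, the Cauchy--Schwarz inequality gives
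\[
f(x)^2\le\Delta\Bigl(\sum_{k\ge L}\ \sum_{\gamma\text{ of length }k}\ \prod_{i=0}^kw(\gamma_i)\Bigr)\sum_{y\notin B}H_\ell(x,y)f(y)^2 .
\]
By Lemma~\ref{lem:contraction} and induction, the sum of $w(\gamma_0)\cdots w(\gamma_{k-1})p(\gamma_k)$ over the paths of length $k$ is at most $c^kp(\gamma_0)$. By \eqref{eq:gbounds}, $w$ is bounded above, and $p$ is bounded above and away from zero. The expression in parentheses is thus $O(c^L)$, with a constant independent of $L$.

Finally, only finitely many rooted graphs can occur as $B$. We may therefore choose an odd $T$ for which the terms with $k<T$ supply at least half of every entry of $(\ell I-A_B)^{-1}=\sum_k\ell^{-k-1}A_B^k$. Then $H_\ell(x,y)\le2P(A)(x,y)$.
\end{proof}

\subsection{The squared Gram matrix}
We apply Lemma~\ref{lem:local} to a whole eigenspace at once. The basis is chosen as in Lewis's theorem on subspaces of $L_4$ \cite{Lewis}.

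\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $m\ge1$ be the multiplicity of $-\mu$. A basis of the eigenspace assigns a vector $\phi_x\in\R^m$ to each vertex. Among all bases with $\sum_x|\phi_x|^4=1$, choose one whose determinant relative to a fixed basis has the largest absolute value. The Lagrange condition, with its multiplier found by taking traces, is
\[
\sum_x|\phi_x|^2\phi_x\phi_x^{\T}=\frac1mI_m .
\]
The matrix $K(x,y)=\ip{\phi_x}{\phi_y}^2$ is positive semidefinite with trace one. The displayed identity says that $(|\phi_x|^2)_x$ is an eigenvector of $K$ with eigenvalue $1/m$. This vector is positive at every nonzero row of $K$, and $K$ has nonnegative entries. Hence $\|K\|=1/m$. In particular, every diagonal entry of $K$ is at most $1/m$.

For each good $x$, apply Lemma~\ref{lem:local} to the eigenvector $y\mapsto\ip{\phi_x}{\phi_y}$. If $b$ vertices are not good, summation gives
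\[
1-b/m\le Cc^L\tr\bigl(P(A)K\bigr).
\]
Because $T$ is odd, every real $z\le\lambda$ satisfies
\[
P(z)=\frac{1-(z/\ell)^{T+1}}{1-z/\ell}\le\frac{\ell}{\ell-\lambda}.
\]
At most one eigenvalue of $A$ exceeds $\lambda$. Computing the trace in an eigenbasis of $A$, we obtain
\[
1-\frac bm\le Cc^L\Bigl(\frac\ell{\ell-\lambda}+\frac{P(\Delta)}m\Bigr).
\]
Choose $L$ with $Cc^L\ell/(\ell-\lambda)\le1/2$. Then $m\le2b+P(\Delta)$, which is bounded as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(c)}]
In both parts $\mu>\lambda$, so $-\mu$ is a conjugate of $\lambda$. Take the graph of Lemma~\ref{lem:reduction}(i) with $n=N_\alpha(d)$, enlarging $\Delta$ so that $\Delta>\mu$. The eigenvalues $\lambda$ and $-\mu$ have the same multiplicity $m\ge n-d-1$. Part (a) now follows from Theorem~\ref{thm:bounded}.

For (c), the inequality $\tr A^k\ge0$ gives $m\mu^k\le\Delta^k+n\lambda^k$ for odd $k$. Take the largest odd $k$ with $(\Delta/\lambda)^k\le n$. Then $m=O(n^{1-\delta})$ with $\delta=\log(\mu/\lambda)/\log(\Delta/\lambda)$. It follows that $n=O(d)$, and then that $n-d=O(d^{1-\delta})$.
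\end{proof}

\section{Below the threshold}\label{sec:below}
\subsection{Statement and choice of the degree}

\begin{theorem}\label{thm:construct}
Let $\lambda\ge\lambda_0$ be admissible, and suppose that $27\mu^2\le4(\lambda+1)^3-61/\lambda$. Let $q$ be an integer nearest to $(\lambda+1)(2\lambda-1)/9$, and put $D=q+1$. For every $m\ge1$ there is an integer $b$ such that every large multiple of $b$ is the order of a $D$-regular graph whose second eigenvalue is $\lambda$, with multiplicity $m$.
\end{theorem}

We keep this notation to the end of the paper. The constant $\lambda_0$ will be enlarged finitely many times, always independently of the degree of $\lambda$.

Let $s<\theta$ be the roots of $z^2-\lambda z+q$, and put $s_0=(\lambda+1)/3$. Since $q$ is within $1/2$ of $s_0(\lambda-s_0)$, we have $|s-s_0|\le(3/2+o(1))/\lambda$ as $\lambda\to\infty$. Thus
\[
4(\lambda+1)^3-27s(\theta+1)^2=27(s-s_0)^2(4s_0-s)\le\frac{243/4+o(1)}\lambda<\frac{61}\lambda .
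\]
The hypothesis therefore gives
\[
\mu<(\theta+1)\sqrt s=\sqrt{q\theta}+q/\sqrt{q\theta}.
\]
Let $\lambda=\lambda_1,\ldots,\lambda_\nu$ be the conjugates of $\lambda$. Let $z_*$ be the largest absolute value of a root of any of the polynomials $z^2-\lambda_iz+q$. Nonreal roots have absolute value $\sqrt q$, and $z+q/z$ increases for $z\ge\sqrt q$. We conclude that
\begin{equation}\label{eq:zstar}
z_*^2<q\theta .
\end{equation}
We also record that $\sqrt q<\theta<q$, that $q=(2/9+o(1))\lambda^2$, and that $\mu/D=O(\lambda^{-1/2})$.

\subsection{Star laws}
Let $\Lambda$ be a real diagonal matrix. A \emph{star} for $\Lambda$ is a tuple of vectors $(u;v_1,\ldots,v_D)$ with
\[
v_1+\cdots+v_D=\Lambda u .
\]
We call $u$ its center. A \emph{star law} is a probability distribution on stars, with finite second moments, that is invariant under permutations of the $v_j$ and for which $(u,v_1)$ and $(v_1,u)$ have the same distribution. This common distribution is the \emph{edge law}. Let $\cH$ be its $L^2$ space, and define operators on $\cH$ by
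\[
(Rf)(u,v)=f(v,u),\qquad (Sf)(u,v)=\E\bigl[f(u,v_2)\mid u,\ v_1=v\bigr],\qquad U=RS .
\]
Both $R$ and $S$ are self-adjoint contractions. The operator $U$ describes one step of a non-backtracking walk on directed edges.

Write $u^i$ and $v^i$ for the coordinates of $u$ and $v$, and let $\cL\subseteq\cH$ be the span of these functions and the constants. We have
\begin{equation}\label{eq:linear}
Su^i=u^i,\qquad Sv^i=(\Lambda_{ii}u^i-v^i)/q .
\end{equation}
Hence $\cL$ and $\cL^\perp$ are invariant under $R$, $S$ and $U$. On the span of $u^i$ and $v^i$, the operator $qU$ is annihilated by $z^2-\Lambda_{ii}z+q$. Call a star law \emph{subcritical} if the spectral radius of $qU$ on $\cL^\perp$ is less than $\theta$.

\subsection{The Gaussian law}
Take $\Lambda=\diag(\lambda_1,\ldots,\lambda_\nu)$ and $\rho=\Lambda/D$. Let $u$ be a standard Gaussian vector in $\R^\nu$. Independently, take standard Gaussian vectors $\xi_1,\ldots,\xi_D$ that are jointly Gaussian with $\E\xi_j\xi_k^{\T}=-I/q$ for $j\ne k$. Their sum is zero. Put
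\[
v_j=\rho u+(I-\rho^2)^{1/2}\xi_j .
\]
This defines a star law. Its coordinates are the restrictions to a star of independent Gaussian waves on the $D$-regular tree \cite{Elon,BS}.

\begin{lemma}\label{lem:gauss}
The Gaussian law is subcritical. Moreover, there is $c_0>0$ such that
\[
\ip f{(I+qS)f}\ge c_0\|f\|^2\qquad\text{whenever }Rf=-f .
\]
\end{lemma}
\begin{proof}
Let $\cH_1$ be the span of the $u^i$ and $v^i$. The Hermite decomposition identifies $\cH$ with the orthogonal sum of the symmetric powers of $\cH_1$. A conditional expectation between jointly Gaussian vectors acts by the symmetric powers of its restriction to linear functions \cite[Chapter~4]{Janson}. Thus, if $U_1=U|_{\cH_1}$, the norm of $U^t$ on the $k$th summand is at most $\|U_1^t\|^k$. The space $\cL^\perp$ is the sum of the summands with $k\ge2$, and $U_1$ is a contraction of spectral radius $z_*/q<1$. So $qU$ has spectral radius at most $z_*^2/q<\theta$ on $\cL^\perp$, by \eqref{eq:zstar}. We also see that $U^t$ is compact for large $t$.

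Put $\xi=(I-\rho^2)^{-1/2}(v-\rho u)$. The operator $S$ acts as $(-1/q)^k$ on products of a function of $u$ with a Hermite polynomial of degree $k$ in $\xi$. Hence $I+qS$ vanishes on the subspace $\cN$ corresponding to $k=1$, and it is at least $1/2$ on $\cN^\perp$.

Suppose that no $c_0$ exists. Then there are unit vectors $f_n$ with $Rf_n=-f_n$ whose distance from $\cN$ tends to zero. They satisfy $qUf_n=f_n+o(1)$, and so $(qU)^tf_n=f_n+o(1)$. By compactness, a subsequence converges to a unit vector $f\in\cN$ with $Rf=-f$. This function is affine in $v$, and by antisymmetry it is affine in $u$. Therefore
\[
f(u,v)=u^{\T}Mv+a^{\T}(u-v),\qquad M^{\T}=-M .
\]
Membership in $\cN$ gives $f(u,\rho u)=0$ for all $u$. This forces $a=0$ and $M_{ij}(\lambda_j-\lambda_i)=0$. The conjugates are distinct, so $f=0$, a contradiction.
\end{proof}

\subsection{An exact law with finite support}
Let $\cO\subset\R^\nu$ be the image of $\Z[\lambda]$ under its real embeddings. It is a full lattice with $\Lambda\cO\subseteq\cO$. We restrict the Gaussian law to a fine multiple of this lattice and then restore the symmetry of the edge law. Correcting an approximately balanced lattice distribution to an exactly balanced one is also a step in the proof of Smyth's conjecture by Ellenberg and Hardt \cite{EH}. Here the correction must also be uniformly small, so that it does not disturb the spectrum.

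\begin{proposition}\label{prop:lattice}
There is a subcritical star law for $\Lambda$ with finite support and rational probabilities, for which $u^1$ is not almost surely zero.
\end{proposition}
\begin{proof}
We use a radius $r\to\infty$ and a mesh $h=h(r)$ tending to zero sufficiently fast. Implied constants may depend on $\lambda$ unless called absolute. Put $\eta=e^{-r^2/10}$ and $E=e^{r^2/100}$.

Let $\varphi$, $\varphi_2$ and $\varphi_3$ be the Gaussian densities of $u$, $(u,v_1)$ and $(u,v_1,v_2)$. Their covariance matrices differ from the identity by $O(\lambda^{-1/2})$ in operator norm, with an absolute constant. Thus, for $\lambda\ge\lambda_0$ and $|u|,|v|,|v'|\le r$, the two ratios
\begin{equation}\label{eq:ratios}
\frac{\varphi_2(u,v)}{\varphi(u)\varphi(v)},\qquad
\frac{\varphi_3(u,v,v')}{\varphi(u)\varphi(v)\varphi(v')}
\end{equation}
and their reciprocals are $O(E^{1/3})$.

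\emph{Restriction to the lattice.}
Let $\Omega$ be the set of points of $h\cO$ of norm at most $r$, and let $\kappa$ be the covolume of $h\cO$. Let $\gamma_0$ be the probability measure on stars with all entries in $\Omega$ whose weights are proportional to the Gaussian density on the linear space of stars. It is invariant under permutations of the $v_j$.

Condition the Gaussian law on values of $u,v_1$, or of $u,v_1,v_2$, of norm at most $r$. Each remaining $v_j$ then has mean of norm at most $r/2$ and covariance at most $I$. It leaves the ball of radius $r$ with probability $O(\eta)$. Also, $v_D$ lies in $h\cO$ whenever all other entries do. Riemann summation therefore gives the marginals
\begin{equation}\label{eq:marginals}
\gamma_0(u,v)=(1+O(\eta))\kappa^2\varphi_2(u,v),\qquad
\gamma_0(u,v,v')=(1+O(\eta))\kappa^3\varphi_3(u,v,v'),
\end{equation}
uniformly for $u,v,v'\in\Omega$.

Give $\Omega^2$ the symmetric measure $\pi=\kappa^2\varphi_2$. Let $\iota$ extend a function on $\Omega^2$ to a step function on the corresponding lattice cells, with value zero elsewhere. It maps $L^2(\pi)$ to the Gaussian space $\cH$, commutes with $R$, and changes norms by a factor $1+o(1)$. Suppose that an operator $\widehat S$ has the form
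\[
(\widehat Sf)(u,v)=\sum_{v'\in\Omega}(1+o(1))\,\kappa\,\frac{\varphi_3(u,v,v')}{\varphi_2(u,v)}\,f(u,v'),
\]
with a uniform error term. Then
\begin{equation}\label{eq:compare}
\|\iota\widehat S-S\iota\|=o(1).
\end{equation}
Indeed, for fixed $u$, the operator $S$ is given in the variable $\xi$ by a square-integrable kernel that does not depend on $u$. Passing to $\widehat S$ multiplies this kernel by $1+o(1)$ and restricts both variables to a set containing $\{|\xi|\le r/2\}$. The change is $o(1)$ in Hilbert--Schmidt norm, uniformly for $|u|\le r+1$.

\emph{Restoring symmetry.}
Put
\[
\omega(u,v)=\frac{\gamma_0(u,v)}{\pi(u,v)}=1+O(\eta),\qquad
(S_0f)(u,v)=\sum_{v'}\frac{\gamma_0(u,v,v')}{\pi(u,v)}f(u,v').
\]
For an antisymmetric function $f$ on $\Omega^2$, consider the signed measure
\[
\gamma_1=\Bigl(1+\sum_{j=1}^Df(u,v_j)\Bigr)\gamma_0 .
\]
Its edge marginal is $(\omega+\omega f+qS_0f)\pi$. This is symmetric exactly when
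\begin{equation}\label{eq:balance}
\bigl(\omega(u,v)+\omega(v,u)\bigr)f(u,v)+q(S_0f)(u,v)=q(S_0f)(v,u)+\omega(v,u)-\omega(u,v).
\end{equation}
By Lemma~\ref{lem:gauss} and \eqref{eq:compare}, the quadratic form of $\omega+qS_0$ is at least $c_0\|f\|^2/2$ on antisymmetric functions when $r$ is large. Its compression to these functions is invertible, so \eqref{eq:balance} has an antisymmetric solution with $\|f\|=O(\eta)$.

\emph{A uniform bound.}
Define row norms by $\|f\|_u^2=\sum_v\pi(u,v)f(u,v)^2/(\kappa\varphi(u))$. The bounds on \eqref{eq:ratios} give
\[
|(S_0f)(u,v)|=O(E)\|f\|_u,\qquad
\|RS_0f\|_u^2=O(E^3)\sum_v\kappa\varphi(v)\|f\|_v^2=O(E^3\eta^2).
\]
On each row the operator $\omega+qS_0$ is positive semidefinite, since
\[
\sum_v\pi(u,v)f(u,v)(\omega f+qS_0f)(u,v)
=\frac1D\sum_{v_1,\ldots,v_D}\gamma_0(u;v_1,\ldots,v_D)\Bigl(\sum_jf(u,v_j)\Bigr)^2 .
\]
Pair \eqref{eq:balance} with $f$ on the row of $u$, and use $\omega(v,u)\ge1/2$. This gives $\|f\|_u=O(E^2\eta)$ for every $u$. Returning to \eqref{eq:balance}, we obtain $\max|f|=O(E^3\eta)=o(1)$. Thus $\gamma_1=(1+o(1))\gamma_0$ uniformly, and after normalization $\gamma_1$ is a star law. Every point of $\Omega$ occurs as a center.

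\emph{The spectrum.}
By Lemma~\ref{lem:gauss}, we may fix $t$ so that the Gaussian operator $(qU)^t$ has norm less than $\theta^t$ on $\cL^\perp$. Estimate \eqref{eq:compare} applies to the operator $S$ of the law $\gamma_1$. The map $\iota$ sends the constant function and the coordinates on $\Omega^2$ to within $o(1)$ of their Gaussian counterparts. So it sends a unit vector orthogonal to these functions to within $o(1)$ of the Gaussian $\cL^\perp$. For large $r$, the same strict norm bound therefore holds for $\gamma_1$, and $\gamma_1$ is subcritical.

The star laws on a given finite set of stars are the nonnegative solutions of a rational linear system. We may thus replace $\gamma_1$ by a nearby rational law with the same support. It is subcritical by continuity of eigenvalues.
\end{proof}

\section{Regular graphs from star laws}\label{sec:graphs}
\subsection{Statement and construction}

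\begin{proposition}\label{prop:graphs}
Suppose that a diagonal matrix $\Lambda$ has a subcritical star law with finite support and rational probabilities. There is an integer $b$ such that, for every large $n$, some $D$-regular graph on $bn$ vertices has a vertex labeling $x\mapsto u(x)$ with the following properties.
\begin{enumerate}
\item[(i)] The label of a uniformly random vertex is distributed as the center of the star law, and $Au^i=\Lambda_{ii}u^i$ for all $i$.
\item[(ii)] On the orthogonal complement of the constants and the functions $u^i$, every eigenvalue of $A$ is less than $\lambda$.
\end{enumerate}
\end{proposition}

Attach an independent uniform sign to each of the $D$ positions of a random star. Clearing denominators gives a list of $b$ signed stars with exactly this distribution. A \emph{half-edge} is a member of the list together with one of its positions $j$. Its \emph{type} is $(u,v_j,\pm)$, and the reverse of this type is $(v_j,u,\mp)$. No type is its own reverse. A type $e$ and its reverse $\bar e$ have the same number $M_e$ of half-edges. By repeating the list, we arrange that $M_e\ge D$ for every type that occurs.

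Take $n$ copies of the list as the vertex set, and label each vertex by its center. For each half-edge $h$ of the list, choose a permutation $\sigma_h$ of $\{1,\ldots,n\}$. If $h$ has type $e$, put its $x$th copy into the \emph{packet} $(e,\sigma_h(x))$. Each packet of type $e$ then contains exactly one copy of each half-edge of that type. The packets $(e,y)$ and $(\bar e,y)$ together form a \emph{cell}. In each cell, independently, join the two packets by a uniformly random perfect matching. This gives a $D$-regular multigraph satisfying (i).

Let $W$ be the $b$-dimensional space of vertex functions that are constant on the copies of each member of the list. Let $Z$ map a vertex function to the half-edge function with the same value on all half-edges at a vertex. Let $\Pi$ be the projection that averages over each packet. Finally, let $\Sigma$ be the bipartite incidence multigraph between vertices and cells, with one edge for each half-edge. In the next two subsections, norms refer to counting measure.

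\subsection{An incidence graph of large girth}
We use the following case of a theorem of Bordenave and Collins \cite{BC}. Let $a_1,\ldots,a_k$ be fixed matrices of equal size, and let $P_1,\ldots,P_k$ be independent uniform permutation matrices of order $n$, restricted to the vectors of sum zero. Then $\|\sum_ia_i\otimes P_i\|$ converges in probability to $\|\sum_ia_i\otimes g_i\|$, where the $g_i$ are free generators of a free group acting in its regular representation.

\begin{lemma}\label{lem:girth}
There is $c_1>0$ such that, for every large $n$, the permutations $\sigma_h$ can be chosen so that $\Sigma$ has girth greater than $g=\lfloor c_1\log n\rfloor$ and $\|\Pi Zf\|\le5\|f\|$ for all $f\in W^\perp$.
\end{lemma}
\begin{proof}
First choose the permutations uniformly and independently. The norm $\|\Pi Zf\|$ is computed by the incidence matrix between vertices and packets, with weight $M_e^{-1/2}$ on each half-edge of type $e$. Replacing the permutations by free generators gives a weighted forest. Root each of its trees, and split the edges according to whether the parent is a packet or a vertex. Each part is a disjoint union of trees of depth one, and their norms are at most $1$ and $(D/\min M_e)^{1/2}\le1$. By the theorem just quoted, $\|\Pi Zf\|\le3\|f\|$ on $W^\perp$ with probability tending to one.

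Next we remove the short cycles by switchings, as in \cite{Paredes}. The degrees of $\Sigma$ are bounded. The expected number of cycles of length at most $g$ is $e^{O(g)}$. The expected number of pairs of such cycles at distance at most $g$ is $e^{O(g)}/n$, since a pair and a connecting path have more edges than vertices. For small $c_1$ we may therefore assume that there are at most $n^{1/4}$ short cycles, at mutual distance greater than $g$, and that balls of radius $g$ have size at most $n^{1/4}$.

Select an edge on each short cycle. Greedily select a partner for it, which is another copy of the same half-edge of the list, so that all selected edges are at mutual distance greater than $g$. No partner lies on a short cycle. Exchange the packets of each selected edge and its partner. This destroys all the old short cycles.

Suppose that a new cycle has length at most $g$. It contains a new edge, one end of which is an end of a partner. From that end the cycle follows old edges until it reaches another end of a selected edge. By the distance condition, this is the other end of the same partner. The partner would then lie on an old short cycle, which is impossible. Finally, at most one half-edge has moved at each vertex and at each packet. The weighted incidence matrix has therefore changed by at most $2$ in norm.
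\end{proof}

Fix these permutations. The girth of $\Sigma$ ensures that every outcome of the matchings is a simple graph.

\subsection{A trace estimate}
The next proof follows the non-backtracking trace method of Bordenave \cite{Bor}. As in \cite{MOP}, the randomness is placed on a fixed graph with controlled cycles, which simplifies the count.

\begin{lemma}\label{lem:trace}
With probability tending to one, $\ip f{Af}\le0.99\lambda\|f\|^2$ for all $f\in W^\perp$.
\end{lemma}
\begin{proof}
Let $X$ be the involution of the half-edges given by the matchings, so that $A=Z^{\T}XZ$. It commutes with $\Pi$, and $\E X=X\Pi$. Put
\[
Y=X(I-\Pi)=X-\E X,\qquad B=Y(ZZ^{\T}-I).
\]
We first show that, with probability tending to one, the spectral radius of $B$ is less than $1.1\sqrt q$.

Put $k=\lfloor g/10\rfloor$ and fix a positive integer $j$. Implied constants may depend on $j$ and on the list. An entry of $B^k$ is a sum over sequences $h_0,\ldots,h_{2k}$ of half-edges. In such a sequence, $h_{2i}$ and $h_{2i+1}$ lie in opposite packets of a cell, while $h_{2i+1}$ and $h_{2i+2}$ are distinct half-edges at one vertex. Call the unordered pair $\{h_{2i},h_{2i+1}\}$ a \emph{crossing}. The weight of the sequence is the product of the entries of $Y$ at its $k$ crossings. The sequence is a non-backtracking walk of length at most $g/4$ in $\Sigma$. It is therefore a path, and two such paths have connected or empty intersection.

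Expand $\tr\bigl((B^k(B^k)^{\T})^j\bigr)$ as a sum over $2j$ paths, consecutive ones sharing an end edge. Their union has $O(1)$ vertices of degree greater than two. Apart from $O(1)$ exceptional cells, each cell that is crossed is thus crossed through a single pair of half-edges. If its packets have size $M$ and the pair is used $a$ times, the cell contributes to the expectation the $a$th central moment of a Bernoulli variable of mean $1/M$. This is zero for $a=1$ and at most $1/M$ in absolute value otherwise. A nonzero term therefore has at most $jk+O(1)$ distinct crossings. Its absolute value is at most a constant times the product of $1/M$ over these crossings.

To sum the terms, reveal the paths in order, each from the end shared with its predecessor. There are $O(n)$ choices of the first half-edge. In each path, the crossings seen earlier form $O(1)$ stretches. Their positions, and the earlier stretches that they repeat, can be specified in $k^{O(1)}$ ways. For a new crossing we choose one of at most $q$ half-edges at the current vertex, and then one of the $M$ half-edges in the opposite packet. The factor $1/M$ cancels the latter choice. Hence
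\[
\E\tr\bigl((B^k(B^k)^{\T})^j\bigr)\le n\,k^{O(1)}q^{jk}.
\]
By Markov's inequality, the spectral radius of $B$ is at most $n^{1/(jk)}\sqrt q$ with probability tending to one. Since $k$ has order $\log n$, a large fixed $j$ proves the claim.

Now let $0\le t\le t_0=1/(1.1\sqrt q)$. We argue as in the Ihara--Bass formula \cite{Bass}. The matrix $I-tB=(I+tY)-tYZZ^{\T}$ is invertible, and so is $I-tZ^{\T}(I+tY)^{-1}YZ$. Since $Y^3=Y$, we have $(I+tY)^{-1}Y=(Y-tY^2)/(1-t^2)$. Thus the symmetric matrix
\[
(1-t^2)I-tZ^{\T}YZ+t^2Z^{\T}Y^2Z
\]
is invertible for $0\le t\le t_0$. It equals $I$ at $t=0$, so it is positive definite at $t_0$. As $Z^{\T}Y^2Z\preceq DI$, we obtain
\[
Z^{\T}YZ\preceq(1/t_0+qt_0)I\preceq2.01\sqrt q\,I .
\]
Finally, $A=Z^{\T}YZ+(\Pi Z)^{\T}X(\Pi Z)$. By Lemma~\ref{lem:girth}, the quadratic form of $A$ on unit vectors of $W^\perp$ is at most $2.01\sqrt q+25$. This is less than $0.99\lambda$ for $\lambda\ge\lambda_0$.
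\end{proof}

\subsection{The remaining eigenvalues}
From now on, inner products of vertex functions refer to the uniform probability measure. Then $W$ is a fixed inner product space, independent of $n$. Let $W_0\subseteq W$ be the orthogonal complement of the constants and the functions $u^i$.

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Let $p_t$ be the polynomial for which $p_t(A)$ counts non-backtracking walks of length $t$ in a $D$-regular graph. For $t\ge2$ it is given by
\begin{equation}\label{eq:pt}
p_t(z+q/z)=z^t+(q/z)^t+(1-1/q)\sum_{i=1}^{t-1}z^{t-i}(q/z)^i .
\end{equation}

Take $f\in W_0$. Let $F(u,v)$ be the average of $f$ over the half-edges of types $(u,v,\pm)$, regarded as an element of $\cH$. It is orthogonal to the constants and the $u^i$. The star equation gives $\ip F{v^i}=(\Lambda_{ii}/D)\ip f{u^i}=0$. Hence $F\in\cL^\perp$.

For fixed $t$ and large $n$, a non-backtracking walk of length $t$ uses $t$ distinct cells. At each step it arrives at a uniformly random half-edge of the list with the reverse type. The label pairs along the walk therefore form the stationary Markov chain with operator $U$, and the signs on different steps are independent. Consequently
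\begin{equation}\label{eq:moments}
\E\ip f{p_t(A)f}=Dq^{t-1}\ip F{U^{t-1}RF}\qquad(t\ge2).
\end{equation}
The expectations for $t=0,1$ are also independent of $n$. Changing the matching in one cell changes each of these inner products by $O_t(1/n)$, so their variances tend to zero. Since $W_0$ has finite dimension, a diagonal argument selects a graph for every large $n$ that satisfies Lemma~\ref{lem:trace}, in such a way that $\ip f{p_t(A)f}$ converges to its expectation for all $t$ and all $f\in W_0$.

For these graphs, the spectral measure of $A$ at $f$ converges weakly to a measure $\tau_f$ on $[-D,D]$. The star law is subcritical, so \eqref{eq:moments} gives
\[
\int p_t\,d\tau_f=O(\theta_0^t)
\]
for some $\theta_0$ with $\sqrt q<\theta_0<\theta$. Let $t$ be even. Formula \eqref{eq:pt} shows that $|p_t|\le(t+1)q^{t/2}$ on $[-2\sqrt q,2\sqrt q]$ and that $p_t\ge0$ elsewhere. It also shows that $p_t\ge\theta^t$ on $[\lambda,D]$, because $\lambda=\theta+q/\theta$. Letting $t\to\infty$, we find
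\begin{equation}\label{eq:nomass}
\tau_f([\lambda,D])=0\qquad(f\in W_0).
\end{equation}

Suppose that (ii) fails for infinitely many $n$. For each of them take a unit eigenvector $\psi_n$ with eigenvalue at least $\lambda$, orthogonal to the constants and the $u^i$. Its projection $f_n$ on $W$ lies in $W_0$. By Lemma~\ref{lem:trace},
\[
\lambda\le\ip{\psi_n}{A\psi_n}\le0.99\lambda+3D\|f_n\| .
\]
So a subsequence of the $f_n$ converges to a nonzero $f\in W_0$. Along this subsequence, the spectral measure at $f$ gives the closed interval $[\lambda,D]$ mass at least $\ip f{\psi_n}^2$, which tends to $\|f\|^4$. This contradicts \eqref{eq:nomass}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Take the law of Proposition~\ref{prop:lattice}. Its edge space has the invariant orthogonal decomposition
\[
\cH=\R\mathbf 1\oplus\cL_0\oplus\cL^\perp,
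\]
where $\cL_0$ is spanned by the coordinates. Indeed, these have mean zero because $D\,\E u^i=\lambda_i\E u^i$. The spectral radius of $U$ is at most $z_*/q$ on $\cL_0$, by \eqref{eq:linear}, and less than $\theta/q$ on $\cL^\perp$.

Take $m$ independent stars from this law, and concatenate their entries position by position. The result is a star law for $\Lambda^{\oplus m}$ with finite support and rational probabilities. Its edge space is $\cH^{\otimes m}$, and its operator is $U^{\otimes m}$. The orthogonal complement of its constants and coordinates is a sum of tensor products, each having at least one factor $\cL^\perp$ or at least two factors $\cL_0$. Since $U$ is a contraction and $(z_*/q)^2<\theta/q$ by \eqref{eq:zstar}, the product law is subcritical.

Apply Proposition~\ref{prop:graphs} to the product law. The constants have eigenvalue $D$, the coordinates have eigenvalues $\lambda_i\le\lambda$, and all other eigenvalues are less than $\lambda$. The $m$ copies of $u^1$ are nonzero, independent and of mean zero, so they are mutually orthogonal. Thus the second eigenvalue is $\lambda$, with multiplicity $m$.
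\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
For each $m$, Theorem~\ref{thm:construct} and Lemma~\ref{lem:reduction}(ii) give $N_\alpha(d)\ge d+m$ for all large $d$.
\end{proof}

\end{document}
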